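# Identifiability of postintervention distributions of SDEs under hidden confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokol and Hansen proved that the generator of a Lévy-driven Lipschitz SDE determines its postintervention distributions. We allow an additional unobserved exogenous process with arbitrary memory to act on every coordinate. We show that the law of the observed process alone still determines all postintervention distributions, in two regimes. In the first, the jumps have full support, and nothing further is assumed. In the second, the system is elliptic and tight, moment conditions hold, and the hidden input has zero quadratic variation. The second regime covers inputs that are Hölder continuous of order above 1/2, and this exponent cannot be lowered. No instrument, causal graph or parametric form is assumed.

## 1. Introduction

### Previous results

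Sokol and Hansen [1] define an intervention in $dX=a(X_-)\,dZ$ by deleting the equation of the target coordinate and substituting its prescribed value in the other equations. Their main theorem [1, Theorem 5.3] assumes that $Z$ is a Lévy process and that the coefficients and the intervention are Lipschitz. It says that the generator and the initial law then determine the postintervention law. The Lévy assumption makes $X$ Markov, so it excludes hidden causes with memory. They leave latent variables as an open direction.

The strongest subsequent results that I know are the following.

* Wang et al. [2] give rank conditions under which the observational law of a fully observed linear SDE determines its generator.
* Boeken and Mooij [3] prove a do-calculus for semimartingale-driven SDEs. Its rules require separation properties of the causal graph.
* Pennig, Mogensen and Kilbertus [4] treat a hidden exogenous confounder by means of an instrument process. They prove identification for Ornstein–Uhlenbeck systems under a controllability condition.
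* Latent variables are treated under structural conditions for linear SDEs in [5], using only the stationary covariance, and for linear ODEs in [6].

I know of no identification theorem for nonlinear SDEs in which all coordinates may be confounded and neither an instrument nor a graph is given. We prove one here.

### The model

For $f:\mathbb R^p\to\mathbb R^p$ put $\|f\|=|f(0)|+\operatorname{Lip}(f)$. A *drift field* is a $\|\cdot\|$-continuous path $t\mapsto b_t$ of Lipschitz maps. Drift fields form a Borel subset of the Polish space $\mathcal C=C([0,\infty)\times\mathbb R^p;\mathbb R^p)$, which carries the topology of locally uniform convergence.

A *model* consists of a Lipschitz map $a:\mathbb R^p\to\mathbb R^{p\times d}$, a $d$-dimensional Lévy process $L$, and a random pair $(X_0,b)$ independent of $L$, where $b$ is a drift field. The initial value $X_0$ may depend on $b$. The *observational law* is the law of the solution of

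$$dX_t=b_t(X_t)\,dt+a(X_{t-})\,dL_t,\qquad t\ge0. \tag{1}$$

The field $b$ is not observed. A typical case is $b_t(x)=f(x)+g(x)\xi_t$, where $\xi$ is a hidden process of unknown law and dimension. Taking $f=0$ and $g=a$ gives the equation of [1] with the non-Lévy driver $Z_t=L_t+\int_0^t\xi_s\,ds$.

An *intervention* is a set $S\subset\{1,\dots,p\}$ together with a Lipschitz map $\zeta:\mathbb R^{S^c}\to\mathbb R^S$. Let $\iota(v)=(v,\zeta(v))$, and let $\pi$ be the projection onto $\mathbb R^{S^c}$. As in [1], the *postintervention law* is the law of the solution of

$$dV_t=\pi b_t(\iota(V_t))\,dt+\pi a(\iota(V_{t-}))\,dL_t,\qquad V_0=\pi X_0 .$$

Write $B_R$ for the closed ball of radius $R$ about $0$. Fix $\rho_0\in C_c^\infty(\mathbb R^p)$ with $0\le\rho_0\le1$ and $\rho_0=1$ on $B_1$, and put $\chi(z)=\rho_0(z)z$. Let $(\beta^0(x),c(x),K(x,\cdot))$ be the Lévy triplet of $a(x)L$ relative to $\chi$, and put $\beta_t=b_t+\beta^0$. Given $b$, the generator of (1) is

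$$A_tf(x)=\beta_t(x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}(cD^2f)(x)+\int[f(x+z)-f(x)-\nabla f(x)\cdot\chi(z)]\,K(x,dz).$$

Call two models *equivalent* if $c=\tilde c$, $K=\tilde K$, and $(X_0,\beta)$ has the same law as $(\tilde X_0,\tilde\beta)$. This says that the initial value and the random generator have the same joint law. The dimensions $d$ and $\tilde d$ may differ.

### The result

For integers $T,n\geq1$ put

$$N_T=1+\sup_{t\le T}\|b_t\|,\qquad Q_n(T)=\sum_{k=1}^{2^nT}\|b_{k2^{-n}}-b_{(k-1)2^{-n}}\|^2 .$$

We use the following conditions.

* **(J)** For every $x$, the measure $K(x,\cdot)$ charges every nonempty open set.
* **(D1)** $c(x)$ is invertible for every $x$, and $E|L_1|<\infty$.
* **(D2)** For each $T$, either $N_T$ is a bounded random variable, or $K\equiv0$ and $Ee^{\varepsilon N_T^2}<\infty$ for some $\varepsilon>0$.
* **(D3)** For each $T$, $Q_n(T)\to0$ in $L^q$ for all $q<\infty$.
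* **(D4)** The families $(X_t)_{t\ge0}$ in $\mathbb R^p$ and $(b_{t+\cdot})_{t\ge0}$ in $\mathcal C$ are tight.

**Theorem.**

**(a)** *Equivalent models have the same postintervention law for every intervention.*

**(b)** *Suppose two models have the same observational law. Suppose also that one of them satisfies (J), or that both satisfy (D1)–(D4). Then they are equivalent, so all their postintervention laws agree.*

**(c)** *In the second case of (b), the postintervention laws can differ if (D3) is replaced by local Hölder continuity of $t\mapsto b_t$ of every order below $1/2$. They can also differ if (D4), or the invertibility of $c$, is dropped.*

Part (a) with $b=0$ is the theorem of Sokol and Hansen, and its proof is their Euler argument. The main new result is (b). It removes the Markov property of $X$, and it starts from a single observational law instead of the generator. It does not subsume [2–6], whose hypotheses or data are different.

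Condition (J) holds, for example, if $a(x)$ is invertible and $L$ is isotropic $\alpha$-stable with $\alpha<2$.

For the second regime, let $b_t=f+g\xi_t$ with $f,g$ Lipschitz.

* (D2) holds if $\xi$ is bounded. By Fernique's theorem it also holds if $L$ is continuous and $\xi$ is continuous and Gaussian.
* (D3) holds if $\xi$ is locally Hölder of some order above $1/2$ and its Hölder constants have all moments.
* (D4) holds if $X$ and $\xi$ are stationary.

For instance, take the gene-expression model of [1] with a hidden input: $dX=(BX+\xi_t)\,dt+\sigma\,dW$, with $\sigma\sigma^\top$ invertible. Under these conditions the matrix $B$ and all knockout distributions are identified.

**Idea of the proof.** We reweight the observational law so that $X$ moves almost instantly to any chosen point. A jump does this with a weight that does not depend on $b$, which settles case (J). A fast continuous motion along a path $\gamma$ instead picks up the weight $\exp\int_\gamma c^{-1}b_t$. Combining many such motions identifies $b$ up to a Doob transform, and tightness then excludes nontrivial transforms. The statistics we identify on the way are weak forms of the reciprocal characteristics of Krener and Clark [7, 8]; see also [9].

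## 2. Preliminaries and proof of (a)

For a fixed field $b$, let $E^b_{s,x}$ refer to the solution of (1) started from $x$ at time $s$, and let $P_{s,t}$ be its transition operators. We use the standard theory of Lipschitz SDEs [10, Chapter V]:

* solutions exist, are pathwise unique and are strong Markov;
* Euler schemes converge locally uniformly in probability;
* $P_{s,t}f(x)$ is continuous in $(s,t,x)$ for $f\in C_b$.

Given $(X_0,b)$, the process $X$ is the solution for that fixed field.

When $T$ is fixed we write $N=N_T$. Constants $C$ may depend on $T,a,L$ and on the test functions and compact sets in use. They never depend on $b$ or on a mesh size. Since $N\ge1$, polynomials in $N$ are absorbed in $e^{CN}$.

Let $f$ be a constant plus a $C_c^\infty$ function. Then $A_tf(x)$ is continuous and bounded by $CN$ on $[0,T]\times\mathbb R^p$. For large $|x|$ the bound holds because $a$ grows at most linearly, so a jump from $x$ into a fixed compact set needs a jump of $L$ of size bounded below. For $s<t\le T$, Dynkin's formula gives

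$$|P_{s,t}f(y)-f(y)|\le CN(t-s),\qquad P_{s,t}f(y)-f(y)=(t-s)\big(A_sf(y)+o(1)\big). \tag{2}$$

For fixed $b,f,y$, the $o(1)$ is uniform as $t-s\to0$. The first bound is uniform over bounded translates of $f$, and it also holds for the stopped process.

**Proof of (a).** The pair $(X_0,\beta)$ is independent of $L$ and determines $b$. By conditioning, we may assume that it is deterministic and the same in both models. The Lévy process $t\mapsto tb_s(x)+a(x)L_t$ has triplet $(\beta_s(x),c(x),K(x,\cdot))$. Hence the Euler step

$$v\mapsto v+\pi\big[\delta\, b_s(\iota(v))+a(\iota(v))(L_{s+\delta}-L_s)\big]$$

has the same transition kernel in both models. The two Euler chains therefore have the same law. Let $\delta\to0$. ∎

The case $S=\emptyset$ shows that equivalent models have the same observational law.

**Lemma 1.** *Suppose two models have the same observational law, and $E\int_0^1 1_O(X_t)\,dt>0$ for every nonempty open set $O$. Then $c=\tilde c$ and $K=\tilde K$.*

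*Proof.* The continuous part of the quadratic variation of $X$ is a limit in probability of path functionals that do not depend on the model. So $\int_0^t(c-\tilde c)(X_r)\,dr=0$ for all $t$, almost surely. By continuity, $c=\tilde c$.

For $f\in C_c(\mathbb R^p)$ and $g\in C_c(\mathbb R^p\setminus\{0\})$, the compensation formula gives

$$E\sum_{t\le1}f(X_{t-})g(\Delta X_t)=E\int_0^1f(X_t)\,Kg(X_t)\,dt,$$

and the same identity holds with $\tilde K$. The functions $Kg$ and $\tilde Kg$ are continuous, so they coincide. ∎

## 3. Proof of (b) under (J)

Fix $y\in\mathbb R^p$ and $\varepsilon>0$. Put

$$g(x,z)=1\{|x+z-y|<\varepsilon,\ |z|>\varepsilon/2\},\qquad k(x)=\int g(x,z)K(x,dz).$$

By (J), $0<k(x)<\infty$. Define

$$F_\varepsilon=\frac1\varepsilon\sum_{s<r\le s+\varepsilon}\frac{g(X_{r-},\Delta X_r)}{k(X_{r-})}.$$

The compensation formula gives $E^b_{s,x}F_\varepsilon=1$ for all $b$ and $x$. In particular, $X$ enters any given open ball before time $1$ with positive probability. By right-continuity Lemma 1 applies, so $c=\tilde c$ and $K=\tilde K$. Thus $F_\varepsilon$ is the same path functional in both models.

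Let $t>s+\varepsilon$ and $f\in C_b$. Apply the strong Markov property at the successive jumps larger than $\varepsilon/2$. It shows that $E^b_{s,x}[F_\varepsilon f(X_t)]$ is an average of values $P_{r,t}f(y')$ with $|r-s|\le\varepsilon$ and $|y'-y|<\varepsilon$. As $\varepsilon\to0$, it therefore tends to $P_{s,t}f(y)$, uniformly in $x$.

Multiply such functionals over consecutive intervals. By the Markov property given $b$, and bounded convergence, the quantity

$$E\Big[f_0(X_0)\prod_{k=1}^nP_{t_{k-1},t_k}f_k(y_k)\Big] \tag{3}$$

is the same in both models, for all $0=t_0<\dots<t_n$, all $y_k$ and all $f_k\in C_b$.

Take disjoint bounded intervals $I_1,\dots,I_m$ and vectors $y_j,u_j$. Partition each $I_j$ finely. On its subintervals use the point $y_j$ and the function $f(x)=e^{iu_j\cdot\chi(x-y_j)}$. Elsewhere use $f=1$.

All factors in (3) then have modulus at most one. By (2), the product over $I_j$ tends to $\exp\int_{I_j}A_rf(y_j)\,dr$. Here $A_rf(y_j)$ is $iu_j\cdot\beta_r(y_j)$ plus a deterministic term that is common to both models. Hence

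$$E\Big[f_0(X_0)\exp\Big(i\sum_ju_j\cdot\int_{I_j}\beta_r(y_j)\,dr\Big)\Big]$$

is the same in both models. Replace $u_j$ by $u_j/|I_j|$, and let the disjoint intervals converge to arbitrary times, not necessarily distinct. Since $\beta$ is continuous, this identifies all finite-dimensional distributions of $(X_0,\beta)$. ∎

## 4. Steering

In Sections 4–6 both models satisfy (D1)–(D4) and have the same observational law.

Replace $L_t$ by $L_t-tEL_1$ and $b$ by $b+aEL_1$. This changes neither (1), nor $\beta$, nor the hypotheses. So we assume that $L=L^c+L^d$ is a martingale, written as the sum of its continuous and purely discontinuous parts. Then $\beta^0(x)=\int(\chi(z)-z)K(x,dz)$. Put

$$\theta_t=c^{-1}b_t,\qquad dM=a(X)\,dL^c,\qquad dY_t=\theta_t(X_t)\,dt+c^{-1}(X_t)\,dM_t .$$

On a compact set, $\theta_t$ is bounded by $C\|b_t\|$ and Lipschitz with constant $C\|b_t\|$. The same holds for $\theta_t-\theta_s$ with $C\|b_t-b_s\|$.

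Let $\Gamma_R$ be the set of polygonal paths $\gamma:[0,1]\to B_R$ with five segments, possibly degenerate, each run at constant speed in time $1/5$. Given $\gamma\in\Gamma_R$, $s\ge0$ and $\varepsilon>0$, put

$$\gamma^\varepsilon_r=\gamma((r-s)/\varepsilon),\qquad u_r=d\gamma^\varepsilon_r/dr,\qquad \sigma=\inf\{r\ge s:|X_r|>R+1\},$$

$$F_{\gamma,s,\varepsilon}=1_{\{\sigma>s+\varepsilon\}}\exp\Big(\int_s^{s+\varepsilon}u_r\cdot dY_r-\frac12\int_s^{s+\varepsilon}u_r\cdot c^{-1}(X_r)u_r\,dr\Big).$$

Since $u$ is a step function, this is a jointly measurable function of $\gamma$, $X$ and the increments of $Y$. The function itself does not involve $b$.

**Lemma 2.**

(i) *For $s+\varepsilon\le T$ we have $E^b_{s,\gamma(0)}F_{\gamma,s,\varepsilon}\le e^{CN}$. For fixed $b$, as $\varepsilon\to0$,*

$$E^b_{s,\gamma(0)}[F_{\gamma,s,\varepsilon}f(X_{s+\varepsilon})]-e^{\int_\gamma\theta_s}f(\gamma(1))\to0 .$$

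*The convergence is uniform in $s\leq T-\varepsilon$, in $\gamma\in\Gamma_R$, and over any family of $f$ that is bounded and equicontinuous on $B_{R+1}$.*

(ii) *Fix $R,r_0,n_0>0$. For each sufficiently small $\varepsilon$ there is $p_0>0$ with the following property. If $x,y\in B_R$, $s\ge0$, and $|b|\le n_0$ on $[s,s+\varepsilon]\times B_{R+1}$, then*

$$P^b_{s,x}\big(|X_r-y|<r_0\text{ for all }r\in[s+\varepsilon/5,s+\varepsilon]\big)\ge p_0 .$$

*Proof.* Let $D$ be the stochastic exponential of $\int_s^{\cdot}c^{-1}(X)u\cdot dM$, evaluated at $\sigma\wedge(s+\varepsilon)$. The bracket is at most $C/\varepsilon$, so $ED=1$ and $ED^2\le e^{C/\varepsilon}$.

By Girsanov's theorem, under $P'=D\cdot P^b_{s,\gamma(0)}$ we have

$$X_r-\gamma^\varepsilon_r=\int_s^rb_v(X_v)\,dv+\int_s^ra(X_{v-})\,dL'_v,\qquad r\le\sigma\wedge(s+\varepsilon),$$

where $L'$ is a Lévy process with the law of $L$. Both integrands are bounded. Discard the event that $L'$ has a jump larger than one in $[s,s+\varepsilon]$, and apply Doob's inequality. This shows that

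$$\sup_{s\le r\le\sigma\wedge(s+\varepsilon)}|X_r-\gamma^\varepsilon_r|\to0\quad\text{in }P'\text{-probability}.$$

The convergence is uniform in $\gamma$, in $s$, and over fields with a common bound on $[s,s+\varepsilon]\times B_{R+1}$. If the supremum is less than one, then $\sigma>s+\varepsilon$.

We have $F_{\gamma,s,\varepsilon}=1_{\{\sigma>s+\varepsilon\}}D\exp\int u_r\cdot\theta_r(X_r)\,dr$ and $\int|u_r|\,dr\le10R$. Since $\theta$ is uniformly continuous on compact sets, (i) follows.

For (ii), let $\gamma$ go from $x$ to $y$ in its first segment and then rest. For small $\varepsilon$ the event has $P'$-probability at least $1/2$. By Cauchy–Schwarz, its original probability is at least $\frac14e^{-C/\varepsilon}$. ∎

Given $t>0$, choose $R$ so large that $X$ stays in $B_R$ up to time $t$ with positive probability, and apply (ii) at $s=t-\varepsilon$. This gives

$$P^b_{0,x}(X_t\in O)>0\quad\text{for all }b,\ x,\ t>0\text{ and nonempty open }O. \tag{4}$$

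**Reduction.** By (4) and Lemma 1, $c=\tilde c$ and $K=\tilde K$. Hence $\beta^0=\tilde\beta^0$. Replacing $(\tilde a,\tilde L)$ by $(a,L)$ therefore gives a model equivalent to the second one. By (a), we may assume that both models use $(a,L)$. It remains to show that $(X_0,b)$ and $(\tilde X_0,\tilde b)$ have the same law.

*The pair $(X,Y)$ has the same law in both models.* Indeed, $\int_0^ta(X_-)\,dL^d$ is the limit in probability, as $\eta\to0$, of

$$\sum_{r\le t}\Delta X_r1_{\{|\Delta X_r|>\eta\}}-\int_0^t\!\int_{|z|>\eta}z\,K(X_r,dz)\,dr .$$

Then $Y=\int c^{-1}(X_-)\,(dX-a(X_-)\,dL^d)$ is a limit in probability of Riemann sums. All these approximations are the same functionals of $X$ in both models.

## 5. Statistics of the hidden field whose law is identified

Let $\ell_t(y,y')$ be the line integral of $\theta_t$ along the segment from $y$ to $y'$, and put $\phi_t(y)=\ell_t(0,y)$.

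A *test pair* $(\mu,\rho)$ consists of two functions in $C_c^\infty(\mathbb R^p)$ such that either $\rho$ vanishes near $0$, or $\rho=\rho_0$ and $\int\mu=0$. In both cases $\rho(0)\int\mu=0$.

By Rademacher's theorem, $\theta_t$ is differentiable at almost every $y$. At such points put

$$v^\rho_t(y)=-\frac{\rho(0)}2\big[\theta_t\cdot c\theta_t+\operatorname{tr}(cD\theta_t)\big](y)+\int\big[\rho(z)e^{-\ell_t(y,y+z)}-\rho(0)+\rho(0)\theta_t(y)\cdot z\big]K(y,dz).$$

For dyadic $\tau$, test pairs $(\mu,\rho)$ and oriented triangles $\triangle$, define the *statistics*

$$J_\tau(\mu,\rho)=-\rho(0)\int\mu\,(\phi_\tau-\phi_0)\,dy+\int_0^\tau\!\!\int\mu\,v_r^\rho\,dy\,dr,\qquad \Lambda_\tau(\triangle)=\int_0^\tau\Big(\oint_\triangle\theta_r\Big)dr .$$

They are Borel functions of $b$.

**Proposition 3.** *The joint law of $X_0$ and any finite family of statistics is the same in both models.*

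*Proof.* Fix an integer $T$ exceeding all the times $\tau$ involved. By (D2), $e^{CN}$ has moments of all orders for every $C$.

**Step 1: accessible operators.** Let $S=(S^b)$ be a family of linear operators on $C_b(\mathbb R^p)$ indexed by drift fields. Call it *accessible on $[s,t]$* if there are a constant $C_S$ and measurable functions $F_\varepsilon$ of $(X_r,Y_r-Y_s)_{s\le r\le t}$, not depending on $b$, such that for all $b$ and all $f\in C_b$,

$$\sup_{x,\varepsilon}E^b_{s,x}|F_\varepsilon|\le e^{C_SN},\qquad \lim_{\varepsilon\to0}\ \sup_x\big|E^b_{s,x}[F_\varepsilon f(X_t)]-S^bf(x)\big|=0 .$$

Accessible families form a vector space.

Suppose $S_1,\dots,S_l$ are accessible on consecutive intervals starting at $0$, and $f_0$ is bounded and measurable. Then

$$E\big[f_0(X_0)\,(S_1^b\cdots S_l^b1)(X_0)\big]\quad\text{is the same in both models.} \tag{5}$$

To see this, use the Markov property given $b$ and dominated convergence. They show that this expectation is the limit of $E[f_0(X_0)\prod_kF_{k,\varepsilon}]$, which depends only on the law of $(X,Y)$.

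**Step 2: a short-time expansion.** Put $w(z)=\rho_0(z)|z|^2+1-\rho_0(z)$, which is comparable to $|z|^2\wedge1$. For $f$ differentiable at $0$, define

$$|f|_*=|f(0)|+|\nabla f(0)|+\sup_{z\ne0}\frac{|f(z)-f(0)-\nabla f(0)\cdot\chi(z)|}{w(z)},$$

$$\mathcal L^y_{s,t}f=\frac{E^b_{s,y}f(X_t-y)-f(0)}{t-s}.$$

Applying (2) to translates of $\chi$ and $w$ gives $|\mathcal L^y_{s,t}f|\le CN|f|_*$ for $y$ in a compact set.

Let $f_{t,y}(z)=\rho(z)e^{-\ell_t(y,y+z)}$. The line integral is linear in $b_t$, and on compact sets

$$|\ell_t(y,y+z)-\theta_t(y)\cdot z|\le C\|b_t\||z|^2 .$$

It follows that $|f_{t,y}|_*\le e^{CN}$ and $|f_{t,y}-f_{r,y}|_*\le e^{CN}\|b_t-b_r\|$.

If $\theta_r$ is differentiable at $y$, then

$$f_{r,y}(z)=\rho(0)\big[1-\theta_r(y)\cdot z+\tfrac12(\theta_r(y)\cdot z)^2-\tfrac12z\cdot D\theta_r(y)z\big]+o(|z|^2).$$

So $f_{r,y}$ is a $|\cdot|_*$-limit of $C_c^\infty$ functions with this same Taylor polynomial. To construct them, use the polynomial near $0$ and a smooth uniform approximation elsewhere. Apply the second part of (2) to these functions, and use $b_r=c\theta_r$. We obtain

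$$|\mathcal L^y_{s,t}f_{t,y}|\le e^{CN},\qquad \mathcal L^y_{s,t}f_{t,y}\to v^\rho_r(y)\quad\text{as }s,t\to r, \tag{6}$$

where the limit holds for every $r$ and almost every $y$.

**Step 3: one mesh interval.** Fix $\kappa\in C_c(\mathbb R^p)$ with $0\le\kappa\le1$. Let $\delta=2^{-n}$, with $n$ so large that all the times $\tau$ lie on the grid $\delta\mathbb Z$. For the $k$th interval $[s,t]=[(k-1)\delta,k\delta]$ put

$$\omega_k=\|b_t-b_s\|,\qquad P_kf=\kappa\,P_{s,t}(\kappa f).$$

The operator $P_k$ is an accessible contraction.

Let $J$ be a finite linear combination of statistics. We construct accessible operators $H_k$ and real scalars $g_k=g_k(b)$, for $k\le T/\delta$, such that

$$g_k^2\le e_k,\qquad\|H_k-g_kP_k\|_{\rm op}\le e_k,\qquad\text{where } e_k=e^{CN}(\delta+\omega_k)(\sqrt\delta+\omega_k), \tag{7}$$

$$G_n:=\sum_kg_k\to J\quad\text{in every }L^q,\ q<\infty,\text{ in both models.} \tag{8}$$

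Note first that Cauchy–Schwarz and (D3) give

$$\eta_n:=\sum_ke_k\le e^{CN}\Big(T\sqrt\delta+2\sqrt{TQ_n(T)}+Q_n(T)\Big)\to0\quad\text{in every }L^q. \tag{9}$$

By linearity, after enlarging $C$, it suffices to treat a single statistic. For $k\delta>\tau$ take $H_k=0$ and $g_k=0$.

*The case $J=\Lambda_\tau(\triangle)$.* At time $s$, steer from $X_s$ to a vertex of a triangle, around the triangle, and back. Then let the process run freely, and multiply by $\kappa(X_s)\kappa(X_t)$. By Lemma 2(i), the operator $\exp(\oint\theta_s)P_k$ is accessible, for any triangle.

Cut $\triangle$ into $\delta^{-2}$ congruent, coherently oriented triangles $\triangle_i$. Their circulations add up to that of $\triangle$. Each is at most $CN\delta^2$ in absolute value, since $\theta_s$ is locally Lipschitz. Set

$$g_k=\delta\sum_i\Big(\exp\oint_{\triangle_i}\theta_s-1\Big)=\delta\oint_\triangle\theta_s+O(e^{CN}\delta^3),\qquad H_k=g_kP_k .$$

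Then $H_k$ is accessible, and (7) and (8) hold.

*The case $J=J_\tau(\mu,\rho)$.* Let $P^0_\delta$ be the transition kernel of (1) with $b=0$. It is common to both models. Set

$$g_k=\int\mu(y)\,e^{\phi_s(y)-\phi_t(y)}\,E^b_{s,y}f_{t,y}(X_t-y)\,dy,$$

$$H_kf(x)=g_k\,\kappa(x)\int P^0_\delta(x,dx')\,e^{\phi_t(x')-\phi_s(x)}\kappa(x')f(x').$$

To see that $H_k$ is accessible, write $x=X_s$, fix $y$ and $x'$, and multiply the following three factors:

1. the steering functional on $[s,s+\varepsilon]$ for the path $x\to0\to y$;
2. $\rho(y'-y)$, where $y'=X_{t-\varepsilon}$;
3. the steering functional on $[t-\varepsilon,t]$ for the path $y'\to y\to0\to x'$.

Let $F_\varepsilon$ be the integral of this product against $\kappa(x)\kappa(x')\mu(y)\,dy\,P^0_\delta(x,dx')$.

All vertices that contribute lie in a fixed ball. Apply Lemma 2(i) on the last interval, the continuity of $P_{s,t}$ on the middle interval, and Lemma 2(i) on the first interval. This gives the required bound and uniform convergence. The two paths contribute the weights

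$$e^{\phi_s(y)-\phi_s(x)}\qquad\text{and}\qquad e^{-\ell_t(y,y')-\phi_t(y)+\phi_t(x')},$$

so the limit is $H_k$.

Next we expand $g_k$. We have $E^b_{s,y}f_{t,y}(X_t-y)=\rho(0)+\delta\mathcal L^y_{s,t}f_{t,y}$ and $\rho(0)\int\mu=0$. Also $|\phi_t-\phi_s|\le C\omega_k$ on the support of $\mu$. Therefore

$$g_k=-\rho(0)\int\mu\,(\phi_t-\phi_s)\,dy+\delta\int\mu(y)\,\mathcal L^y_{s,t}f_{t,y}\,dy+O\big(e^{CN}\omega_k(\delta+\omega_k)\big).$$

In particular $|g_k|\le e^{CN}(\delta+\omega_k)$. Now sum over $k$. The first terms telescope. The second terms converge by (6) and dominated convergence. The errors vanish by (9). This proves (8).

It remains to compare $H_k$ with $g_kP_k$. Let $x\in\operatorname{supp}\kappa\subset B_R$. Applying (2) to $w(\cdot-x)$ and using Cauchy–Schwarz gives

$$\int P_\delta^0(x,dx')\,\kappa(x')\,\big|e^{\phi_t(x')-\phi_s(x)}-1\big|\le e^{CN}(\sqrt\delta+\omega_k).$$

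We also have $\|P_{s,t}(x,\cdot)-P^0_\delta(x,\cdot)\|_{TV}\le CN\sqrt\delta$. Indeed, by the stopped form of (2), each process leaves $B_{R+1}$ within time $\delta$ with probability at most $CN\delta$. By Girsanov's theorem, the laws of the two stopped processes have relative entropy at most $CN^2\delta$, and Pinsker's inequality applies. These two estimates and the bound on $g_k$ give (7).

**Step 4: moments.** Consider complex $z$ with

$$|z|=r_n:=\frac1{2(1+|G_n|+\eta_n)} .$$

By (7), $|zg_k|\le\frac12$, and

$$P_k+zH_k=(1+zg_k)(P_k+R_k)\qquad\text{with }\|R_k\|_{\rm op}\le2|z|e_k .$$

Since $|\log(1+u)-u|\le|u|^2$ for $|u|\le\frac12$, the product $\prod_k(1+zg_k)$ is bounded by an absolute constant and equals $e^{zG_n}+O(\eta_n)$. Since the $P_k$ are contractions,

$$\Big\|\prod_k(P_k+R_k)-\prod_kP_k\Big\|_{\rm op}\le e^{2|z|\eta_n}-1\le C\eta_n .$$

All operator products are in time order. Together these estimates give

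$$\Big\|\prod_k(P_k+zH_k)-e^{zG_n}\prod_kP_k\Big\|_{\rm op}\le C\eta_n .$$

Fix $m\geq0$. Let $W_n$ be the coefficient of $z^m$ in $\big(\prod_k(P_k+zH_k)1\big)(X_0)$, and put $p_n=\big(\prod_kP_k1\big)(X_0)$. Cauchy's estimate, with (8) and (9), yields

$$\big|W_n-p_nG_n^m/m!\big|\le C\eta_nr_n^{-m}\to0\quad\text{in }L^1 .$$

By (5), $E[f_0(X_0)W_n]$ is the same in both models.

Choose $\kappa=1$ on $B_R$. Then $0\le1-p_n\le P^b_{0,X_0}(\sup_{t\le T}|X_t|>R)$. Let $n\to\infty$. The two values of $E[f_0(X_0)J^m]$ then differ by at most the sum, over the two models, of

$$\|f_0\|_\infty\, E\Big[|J|^m;\ \sup_{t\le T}|X_t|>R\Big].$$

Letting $R\to\infty$ shows that they are equal.

If $K\equiv0$, then $|J|\le CN^2$. Otherwise $N$ is bounded, and so is $J$. By (D2), $J$ has an exponential moment in either case. So for $f_0\ge0$ the finite measure $E[f_0(X_0);J\in\cdot\,]$ is determined by its moments. The Cramér–Wold theorem completes the proof. ∎

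## 6. Proof of (b) under (D1)–(D4)

By continuity in the test functions and in the vertices of the triangles, a countable family $I(b)$ of statistics determines all of them. By Proposition 3, $(X_0,I(b))$ and $(\tilde X_0,I(\tilde b))$ have the same law.

Draw this common variable, and then draw $b$ and $\tilde b$ from their regular conditional laws. This gives a coupling $(X_0,b,\tilde b)$ with $I(b)=I(\tilde b)$ almost surely. Take $L$ independent of it. Let $X$ and $\tilde X$ solve (1) from $X_0$ with fields $b$ and $\tilde b$, and let $M$ and $\tilde M$ be their continuous martingale parts. We will show that $b=\tilde b$ almost surely.

**Lemma 4.** *Let $b,\tilde b$ be fixed fields with the same statistics, and put $\psi_t=\tilde\phi_t-\phi_t$. Then $\tilde b_t-b_t=c\nabla\psi_t$. Define*

$$U_t=\int_0^t\nabla\psi_r(X_r)\cdot dM_r-\frac12\int_0^t(\nabla\psi_r\cdot c\nabla\psi_r)(X_r)\,dr,$$

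$$\tilde U_t=-\int_0^t\nabla\psi_r(\tilde X_r)\cdot d\tilde M_r-\frac12\int_0^t(\nabla\psi_r\cdot c\nabla\psi_r)(\tilde X_r)\,dr.$$

*Then, almost surely,*

$$U_t+\tilde U_t=\psi_t(X_t)-\psi_t(\tilde X_t). \tag{10}$$

*Proof.* The statistics $\Lambda$ agree. By continuity in $t$, the field $\tilde\theta_t-\theta_t$ therefore has zero circulation around every triangle. Hence $\tilde\ell_t(y,y')-\ell_t(y,y')=\psi_t(y')-\psi_t(y)$ and $\nabla\psi_t=\tilde\theta_t-\theta_t$. In particular, $t\mapsto D^2\psi_t$ is continuous in $L^\infty_{\rm loc}$.

If $\rho$ vanishes near $0$, then $v^\rho$ is continuous in $(t,y)$. Equality of the statistics $J$ thus gives $v^\rho=\tilde v^\rho$ everywhere. Varying $\rho$, we find that for all $t$ and $y$,

$$\psi_t(y+z)=\psi_t(y)\quad\text{for }K(y,\cdot)\text{-almost every }z. \tag{11}$$

By Taylor's formula it follows that $|\nabla\psi_t(y)\cdot z|=O(|z|^2\wedge|z|)$ for $K(y,\cdot)$-almost every $z$, locally uniformly in $(t,y)$. So

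$$h_t(y)=\int\nabla\psi_t(y)\cdot z\,K(y,dz)$$

converges absolutely. Writing it as an integral against the Lévy measure of $L$ shows, by dominated convergence, that $h$ is continuous.

Using (11) and $b=c\theta$, we compute $\tilde v^{\rho_0}-v^{\rho_0}=-q$, where

$$q=\tfrac12\operatorname{tr}(cD^2\psi)+q',\qquad q'=b\cdot\nabla\psi+\tfrac12\nabla\psi\cdot c\nabla\psi-h .$$

The statistics $J_\tau(\mu,\rho_0)$ agree for all $\mu$ of integral zero. So $\psi_\tau-\psi_0+\int_0^\tau q_r\,dr$ equals a constant $k(\tau)$ almost everywhere in space. By continuity this extends to all $\tau$, with $k$ continuous. Thus $\Psi_t=\psi_t-k(t)$ satisfies $\partial_t\Psi=-q$ in the weak sense.

Mollify $\Psi$ in space to obtain $\Psi^\varepsilon\in C^{1,2}$. Since $c$ and $q'$ are continuous and $D^2\psi$ is locally bounded,

$$\partial_t\Psi^\varepsilon+\tfrac12\operatorname{tr}(cD^2\Psi^\varepsilon)\to-q'\quad\text{locally uniformly}.$$

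Also $\Psi^\varepsilon\to\Psi$ and $\nabla\Psi^\varepsilon\to\nabla\psi$ locally uniformly, and the Hessians are locally bounded uniformly in $\varepsilon$. Apply Itô's formula to $\Psi^\varepsilon$ and pass to the limit, dominating the jump terms pathwise by a multiple of $|\Delta X|^2$. This gives

$$\begin{aligned}\Psi_t(X_t)-\Psi_0(X_0)={}&\int_0^t\nabla\psi_r(X_{r-})\cdot dX_r-\int_0^tq'_r(X_r)\,dr\\&+\sum_{r\le t}\big[\psi_r(X_r)-\psi_r(X_{r-})-\nabla\psi_r(X_{r-})\cdot\Delta X_r\big].\end{aligned}$$

By (11) and the compensation formula, $\psi_r(X_r)=\psi_r(X_{r-})$ at every jump, almost surely. Because $h$ converges absolutely, the $L^d$-part of the first integral equals

$$\sum_{r\le t}\nabla\psi_r(X_{r-})\cdot\Delta X_r-\int_0^th_r(X_r)\,dr .$$

After cancellation we obtain $\Psi_t(X_t)-\Psi_0(X_0)=U_t$. The same calculation for $\tilde X$, whose drift is $b+c\nabla\psi$, gives $\Psi_t(\tilde X_t)-\Psi_0(X_0)=-\tilde U_t$. Subtracting proves (10). ∎

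We now return to the coupling and use (D4). Put

$$\mathcal V_t=\int_0^t(\nabla\psi_r\cdot c\nabla\psi_r)(X_r)\,dr .$$

**The limits of $U$ and $\tilde U$ are finite.** Each is a continuous local martingale minus half its bracket. It converges to a finite limit where the total bracket is finite, and to $-\infty$ elsewhere.

By (D4), the families $X_t$ and $\tilde X_t$ are tight. So is $\sup_{B_R}|\nabla\psi_t|$ for each $R$. Hence the right side of (10) is tight. Both limits $U_\infty$ and $\tilde U_\infty$ are therefore finite, and $\mathcal V_\infty<\infty$ almost surely.

**For each $R$, $\sup_{B_R}|\nabla\psi_t|\to0$ in probability as $t\to\infty$.** Fix $\eta>0$, $R'\ge R$ and a compact set $\mathcal K\subset\mathcal C$. Let

$$\Omega_t=\Big\{|X_t|\le R',\quad b_{t+\cdot},\tilde b_{t+\cdot}\in\mathcal K,\quad\sup_{B_R}|\nabla\psi_t|>\eta\Big\}.$$

The set $\mathcal K$ is locally bounded and locally equicontinuous. So there are deterministic $r_0,\varepsilon\in(0,1)$ such that, on $\Omega_t$, we have $|\nabla\psi|>\eta/2$ on $[t,t+\varepsilon]\times(y+B_{r_0})$ for some $y\in B_R$.

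Decrease $\varepsilon$ if necessary, and apply Lemma 2(ii) conditionally on the fields and on the past. This gives constants $c_0,p_0>0$, independent of $t$, with

$$P(\mathcal V_{t+1}-\mathcal V_t\ge c_0)\ge p_0P(\Omega_t).$$

The left side tends to zero because $\mathcal V_\infty<\infty$. So $P(\Omega_t)\to0$. By (D4), we can choose $R'$ and $\mathcal K$ so that the first two conditions in $\Omega_t$ hold with probability arbitrarily close to one, uniformly in $t$. This proves the claim.

**Conclusion.** The right side of (10) now tends to zero in probability, so $\tilde U_\infty=-U_\infty$. Both $e^U$ and $e^{\tilde U}$ are nonnegative supermartingales started at $1$. Hence

$$E\big[e^{U_\infty}+e^{-U_\infty}\big]\le2,$$

which forces $U_\infty=0$.

It follows that $e^{U_t}\ge E[e^{U_\infty}\mid\mathcal F_t]=1$, while $Ee^{U_t}\le1$. So $U\equiv0$, and its quadratic variation $\mathcal V$ vanishes. By (4) and continuity, $\nabla\psi\equiv0$. Thus $b=\tilde b$ almost surely, and the models are equivalent. ∎

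## 7. Proof of (c)

In all three examples $p=2$, and the intervention is $X^2:=1$.

**Rough hidden input.** Fix $\lambda>0$. The first model is the stationary solution of $dX=-X\,dt+dW$. The second is the stationary solution of

$$dX^i=\big(-X^i-\lambda(X^1+X^2)+\xi\big)\,dt+dW^i,\qquad d\xi=-\xi\,dt+\sqrt{2\lambda(1+\lambda)}\,dW^0,$$

where $W^0,W^1,W^2$ are independent Brownian motions and $\xi$ is hidden.

In the second model, $X^\pm=(X^1\pm X^2)/\sqrt2$ are independent centred stationary Gaussian processes. The process $X^-$ is Ornstein–Uhlenbeck with rate one. Up to the factor $1/2\pi$, the spectral density of $X^+$ at frequency $u$ is

$$\frac{1}{(1+2\lambda)^2+u^2}\Big(1+\frac{4\lambda(1+\lambda)}{1+u^2}\Big)=\frac1{1+u^2}.$$

So the two observational laws coincide.

After the intervention, the first coordinate has mean $0$ in the first model. In the second it has mean

$$-\frac{\lambda}{1+\lambda}\big(1-e^{-(1+\lambda)t}\big).$$

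Both models satisfy (D1), (D2) and (D4), and both fields are locally Hölder of every order below $1/2$. In the second model $Q_n(T)\to4\lambda(1+\lambda)T$. Thus an arbitrarily small positive quadratic variation already destroys exact identifiability.

**No tightness.** Let $X_0=0$, let the noise be a standard Brownian motion, and put $\mathbf 1=(1,1)$. Compare $b=\xi\mathbf 1$, where $\xi$ is a fair random sign, with $\tilde b(x)=\tanh(x_1+x_2)\mathbf 1$.

On $[0,t]$, both laws have density $e^{-t}\cosh(X^1_t+X^2_t)$ with respect to Wiener measure. This identity is classical; compare [11]. Conditions (D1)–(D3) hold. The postintervention means are $0$ and $t\tanh1+o(t)$ as $t\to0$.

**No ellipticity.** Take $a=0$ and $X_0=0$, and compare $b=0$ with $\tilde b(x)=(x_2,0)$. Both models give $X\equiv0$ and satisfy all the other conditions in (D1)–(D4). The postintervention processes are $V_t=0$ and $V_t=t$. ∎

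**Scope.** The theorem does not settle the case of Hölder exponent exactly $1/2$. It also does not cover hidden processes that are influenced by $X$ or that modulate the noise coefficient.
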